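\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\cco}{\overline{\mathrm{co}}}

\title{On means and maximal ideals\\ in reduced twisted C*-crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'edos and Conti describing the maximal ideals and the tracial states of a reduced twisted C$^*$-crossed product by a PH group or a group with property $(P_{\rm com})$. A pigeonhole argument for a finitely additive measure on the group replaces both the averaging estimates of the original proof and the boundary theory of later ones.
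\end{abstract}

\section{Introduction}

Consider a twisted action of a discrete group $G$ on a unital C$^*$-algebra $A$. When $G$ is C$^*$-simple, that is, when $C_r^*(G)$ is simple, much of the structure of the reduced crossed product can be read off from $A$. The first results of this kind are due to P.\ de la Harpe and G.\ Skandalis \cite{dHS}, who built on the work of R.\ Powers \cite{Pow}; see \cite{dH} for a survey.

E.\ B\'edos and R.\ Conti \cite{BC} studied the class $\PP$ formed by the PH groups of S.D.\ Promislow \cite{Pro} and the groups with the property $(P_{\rm com})$ of M.\ Bekka, M.\ Cowling and P.\ de la Harpe \cite{BCH}. They showed that every twisted system over a group in $\PP$ has an averaging property called (DP). They deduced that the tracial states of the crossed product correspond to the invariant tracial states of $A$ and, for exact systems, that its maximal ideals correspond to the maximal invariant ideals of $A$ \cite[Proposition 3.4, Theorems 3.7 and 3.8, Corollary 3.9]{BC}. Most of their work goes into (DP). For PH groups they iterate a contraction lemma from \cite{dHS} inside an induction over supports, and for $(P_{\rm com})$ they prove a separate series of norm estimates.

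R.S.\ Bryder and M.\ Kennedy \cite{BK} extended these results to all C$^*$-simple groups and removed the exactness assumption. Their proof passes to a crossed product of $A\otimes C(\partial_FG)$, where $\partial_FG$ is the Furstenberg boundary, and relies on the theorem that a C$^*$-simple group acts freely on $\partial_FG$ \cite{KK,BKKO}. To apply it to $\PP$, one also needs to know that these groups are C$^*$-simple. For untwisted actions, an inequality of T.\ Amrutam and M.\ Kalantar \cite[Lemma 2.1]{AK} reduces averaging in the crossed product to averaging in $C_r^*(G)$. The latter must then be obtained from the estimates of \cite{Pro,BCH}, or from boundary theory as in the work of U.\ Haagerup \cite{Haa} and Kennedy \cite{Ken}.

Our aim is to prove the theorem of B\'edos and Conti with none of these tools. In the regular representation, a linear functional gives rise to a mean on $G$. The functional is small on the $g$-component of the crossed product as soon as $g$ moves a set of almost full measure off itself. For a group in $\PP$, the pigeonhole principle shows that this can be arranged for finitely many $g\neq e$ by a single conjugation. The Hahn--Banach theorem then gives (DP), and no average has to be constructed or estimated. The complete proof, which uses no previous result about the class $\PP$, occupies Sections \ref{ideals} and \ref{proofP} (see Corollary \ref{main}). Section \ref{all} is a supplement. It shows that our condition on means holds for every C$^*$-simple group, so that the same argument also yields the maximal ideal theorem of \cite{BK}.

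The conclusions about crossed products are thus known, and so are several ingredients. Deducing averaging from the behaviour of functionals under conjugation is an idea from \cite{Haa,Ken}, applied to twisted systems in \cite[Section 3]{BK}. Splitting an operator that has a vanishing corner belongs to Powers' method (cf.\ \cite{BCH} and \cite[Lemma 5.5]{BC}). Testing Powers' sets against an \emph{invariant} mean is the usual way to see that Powers groups are not amenable. Our contribution is to use arbitrary means as the direct link between the combinatorics of $\PP$ and the crossed product.

Ideals are closed and two-sided unless we say otherwise. We write $\U(B)$ for the unitary group of a unital C$^*$-algebra $B$, $\B(\HH)$ for the bounded operators on a Hilbert space $\HH$, and $\cco$ for the closed convex hull.

\section{Preliminaries}

We fix a twisted system $\Sigma=(A,G,\alpha,\sigma)$. Here $A$ is a unital C$^*$-algebra, $G$ is a discrete group with identity $e$, and $\alpha:G\to{\rm Aut}(A)$ and $\sigma:G\times G\to\U(A)$ satisfy $\sigma(g,e)=\sigma(e,g)=1$ and
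\[
\alpha_g\alpha_h={\rm Ad}(\sigma(g,h))\,\alpha_{gh},\qquad
\sigma(g,h)\sigma(gh,k)=\alpha_g(\sigma(h,k))\sigma(g,hk).
\]
We only need the construction of the reduced crossed product $B=C_r^*(\Sigma)$ and of its canonical maps (see e.g.\ \cite{Bed}). Represent $A$ faithfully and unitally on $\HH$. Then $B$ is generated by the operators on $\ell^2(G,\HH)$ given by
\[
(a\xi)(h)=\alpha_{h^{-1}}(a)\xi(h),\qquad
(\lambda(g)\xi)(h)=\sigma(h^{-1},g)\xi(g^{-1}h)
\]
for $a\in A$ and $g\in G$. The $\lambda(g)$ are unitaries with $\lambda(g)a\lambda(g)^*=\alpha_g(a)$ and $\lambda(g)\lambda(h)=\sigma(g,h)\lambda(gh)$. Hence the spaces $B_g=A\lambda(g)$ span a dense subspace of $B$, and $\lambda(s)B_g\lambda(s)^*\subset B_{sgs^{-1}}$. If $P_D$ is the projection onto $\ell^2(D,\HH)$, the defining formulas give
\begin{equation}\label{shift}
xP_D=P_{gD}\,x\qquad(x\in B_g,\ D\subset G).
\end{equation}

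The canonical conditional expectation $E:B\to A$ is faithful, vanishes on $B_g$ for $g\ne e$, and satisfies $E(\lambda(g)x\lambda(g)^*)=\alpha_g(E(x))$. Applying ${\rm id}-E$, we see that the $B_g$ with $g\ne e$ span a dense subspace of $\ker E$.

An invariant ideal $J$ of $A$ gives a quotient system $\Sigma/J$. The quotient map $A\to A/J$ extends canonically to a surjective $^*$-homomorphism $q:B\to C_r^*(\Sigma/J)$, which intertwines the two expectations. Put $\tilde J=\ker q$. For every ideal $\J$ of $B$ we have
\begin{equation}\label{tilde}
\tilde J\cap A=J,\qquad\text{and}\qquad E(\J)\subset J\ \Longrightarrow\ \J\subset\tilde J .
\end{equation}
Indeed, if $E(\J)\subset J$ and $x\in\J$, then $q(x)^*q(x)$ has expectation $q(E(x^*x))=0$, so $q(x)=0$ by faithfulness. One calls $\Sigma$ \emph{exact} if $\tilde J$ always equals the ideal $\langle J\rangle$ of $B$ generated by $J$.

\section{On maximal ideals and tracial states}\label{ideals}

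\begin{definition}[cf.\ \cite{BC}]
The system $\Sigma$ has \emph{property} (DP) if
\[
0\in\cco\{vyv^*\mid v\in\U(B)\}
\]
for all self-adjoint $y\in\ker E$, the closure being taken in norm. We say that it has the \emph{strong property} (DP) if $0\in\cco\{\lambda(s)y\lambda(s)^*\mid s\in G\}$ for all $y\in\ker E$.
\end{definition}

The argument for traces is the usual one, and we include it for completeness.

\begin{proposition}\label{traces}
If $\Sigma$ has property {\rm (DP)}, then $\varphi\mapsto\varphi\circ E$ maps the invariant tracial states of $A$ bijectively onto the tracial states of $B$.
\end{proposition}

\begin{proof}
If $\varphi$ is an invariant tracial state, then $\varphi\circ E$ extends $\varphi$ and is unchanged under conjugation by $u\lambda(g)$ for $u\in\U(A)$, $g\in G$. These unitaries span a dense subspace of $B$, so $\varphi\circ E$ is tracial. Conversely, a tracial state $\tau$ of $B$ is constant on $\cco\{vyv^*\mid v\in\U(B)\}$. By (DP) it vanishes on the self-adjoint part of $\ker E$, hence on $\ker E$. Thus $\tau=\tau|_A\circ E$, and $\tau|_A$ is tracial and invariant.
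\end{proof}

Let $\MI(A)$ be the set of maximal proper invariant ideals of $A$, and let $\M(B)$ be the set of maximal ideals of $B$.

\begin{theorem}\label{max}
If $\Sigma$ has property {\rm (DP)}, then $J\mapsto\tilde J$ is a bijection from $\MI(A)$ onto $\M(B)$.
\end{theorem}

\begin{proof}
We claim that every proper ideal $\J$ of $B$ lies in $\tilde J$ for some $J\in\MI(A)$. Suppose that $E(x)=1$ for some $x\in\J$. Taking the real part, we may assume $x=x^*$. Then $1-x\in\ker E$, and all its unitary conjugates lie in the closed convex set $1+\J$. So (DP) gives $0\in1+\J$, which is absurd. Hence $E(\J)$ is a proper, possibly non-closed, invariant ideal of $A$. As $A$ is unital, its closure is proper too, and by Zorn's lemma it lies in some $J\in\MI(A)$. The claim follows from (\ref{tilde}).

Since $\tilde J\cap A=J$, the ideals $\tilde J$ with $J\in\MI(A)$ are proper, and $\tilde J_1\subset\tilde J_2$ forces $J_1=J_2$. As every proper ideal lies in one of them, they are exactly the maximal ideals of $B$, each listed once.
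\end{proof}

The next theorem is the main step. It is proved in Section \ref{proofP}, where the two kinds of groups making up $\PP$ are also defined.

\begin{theorem}\label{P}
If $G\in\PP$, then $\Sigma$ has the strong property {\rm (DP)}.
\end{theorem}

Together, these three results give the theorem of B\'edos and Conti.

\begin{corollary}\label{main}
Suppose that $G\in\PP$. Then $\varphi\mapsto\varphi\circ E$ maps the invariant tracial states of $A$ bijectively onto the tracial states of $C_r^*(\Sigma)$, and $J\mapsto\tilde J$ maps $\MI(A)$ bijectively onto $\M(C_r^*(\Sigma))$. In particular, the simple quotients of $C_r^*(\Sigma)$ are the algebras $C_r^*(\Sigma/J)$, $J\in\MI(A)$. If $\Sigma$ is exact, the second bijection is $J\mapsto\langle J\rangle$.
\end{corollary}

\section{Proof of Theorem \ref{P}}\label{proofP}

A \emph{mean} on a set is a finitely additive probability measure defined on all its subsets; no invariance is assumed. We say that $g\in G$ \emph{displaces} a set $U$ if $gU\cap U=\emptyset$. In that case $sgs^{-1}$ displaces $sU$ for every $s\in G$.

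\begin{definition}
The group $G$ has \emph{property} (MD), for ``mean displacement'', if the following holds. For every mean $m$ on $G$, every finite nonempty $F\subset G\setminus\{e\}$ and every $\varepsilon>0$, there is $s\in G$ such that each element of $sFs^{-1}$ displaces some set $U\subset G$ with $m(U)>1-\varepsilon$. The set $U$ may depend on the element.
\end{definition}

\begin{proposition}\label{key}
If $G$ has property {\rm (MD)}, then $\Sigma$ has the strong property {\rm (DP)}.
\end{proposition}

\begin{proof}
Let $y\in\ker E$. By the Hahn--Banach theorem, it suffices to show that
\[
\inf_{s\in G}\big|\omega\big(\lambda(s)y\lambda(s)^*\big)\big|=0
\]
for every nonzero bounded linear functional $\omega$ on $\B(\ell^2(G,\HH))$. The left side is a Lipschitz function of $y$, so we may assume that $y=\sum_{g\in F}y_g$, with $F\subset G\setminus\{e\}$ finite and $y_g\in B_g$. Write $\omega=\sum_{k=0}^3i^k\varphi_k$ with positive functionals $\varphi_k$, and rescale so that $\varphi=\sum_k\varphi_k$ is a state. Then $m(D)=\varphi(P_D)$ defines a mean on $G$.

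Given $\varepsilon>0$, choose $s$ as in (MD). Fix $g\in F$, and let $U$ be a set displaced by $sgs^{-1}$ with $m(U)>1-\varepsilon$. The element $x=\lambda(s)y_g\lambda(s)^*$ lies in $B_{sgs^{-1}}$, so $P_UxP_U=0$ by (\ref{shift}). With $Q=1-P_U$, we therefore have
\[
x=Qx+P_UxQ\qquad\text{and}\qquad\varphi_k(Q)<\varepsilon .
\]
The Cauchy--Schwarz inequality for $\varphi_k$ gives $|\varphi_k(x)|\le2\sqrt\varepsilon\,\|y_g\|$. Summing over $k$ and $g$, we get
\[
\big|\omega\big(\lambda(s)y\lambda(s)^*\big)\big|\le8\sqrt\varepsilon\,\sum_{g\in F}\|y_g\| .
\]
As $\varepsilon$ is arbitrary, the infimum is zero.
\end{proof}

It remains to check (MD) for the two kinds of groups in $\PP$.

\subsection{PH groups}

Written out in full, the definition used in \cite{BC} reads as follows. The group $G$ is a \emph{PH group} if every finite nonempty $F\subset G\setminus\{e\}$ admits an enumeration $f_1,\dots,f_n$ and subgroups $G_1\subset\dots\subset G_n$ of $G$ such that, for each $k$:
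\begin{itemize}
\item[$(*)$] for every finite nonempty $L\subset G_k$ and every $N\ge1$, there are $h_1,\dots,h_N\in G_k$ and pairwise disjoint $T_1,\dots,T_N\subset G$ such that $(h_jr)f_k(h_jr)^{-1}$ displaces $G\setminus T_j$ for all $j$ and all $r\in L$.
\end{itemize}

\begin{lemma}\label{PH}
Every PH group has property {\rm (MD)}.
\end{lemma}

\begin{proof}
Let $m$, $F$, $\varepsilon$ be given, take $f_k$ and $G_k$ as above, and fix $N>1/\varepsilon$.

We first go up the chain, starting from $L_0=\{e\}$. For $k=1,\dots,n$, apply $(*)$ to $L_{k-1}\subset G_k$ to get elements $h_{k,j}$ and sets $T_{k,j}$, $1\le j\le N$. Put $L_k=\bigcup_jh_{k,j}L_{k-1}$, which is a finite subset of $G_k$.

We then go down, starting from $t_n=e$. For $k=n,\dots,1$, the $N$ sets $t_kT_{k,j}$ are pairwise disjoint, so we can pick $j(k)$ with $m(t_kT_{k,j(k)})\le1/N$. Put $t_{k-1}=t_kh_{k,j(k)}$.

Let $s=t_0$. For each $k$ we have $s=t_kh_{k,j(k)}r$, where
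\[
r=h_{k-1,j(k-1)}\cdots h_{1,j(1)}\in L_{k-1}
\]
(and $r=e$ if $k=1$). Hence $sf_ks^{-1}$ displaces $G\setminus t_kT_{k,j(k)}$, a set of measure at least $1-1/N>1-\varepsilon$.
\end{proof}

\subsection{Groups with property $(P_{\rm com})$}

The group $G$ has \emph{property} $(P_{\rm com})$ \cite{BCH} if, for every finite nonempty $F\subset G\setminus\{e\}$, there are $g_0\in G$ and a covering $G=U\cup D_1\cup\dots\cup D_n$ such that every element of $F$ displaces $U$, and $g_0^{-j}$ displaces $D_k$ for all $j\ge1$ and all $k$.

\begin{lemma}\label{Pcom}
Property $(P_{\rm com})$ implies property {\rm (MD)}.
\end{lemma}

\begin{proof}
Let $m$, $F$, $\varepsilon$ be given, and take $g_0$, $U$ and $D_k$ as above. For each $k$ the sets $g_0^{\,j}D_k$, $j\ge1$, are pairwise disjoint, so $m(g_0^{\,j}D_k)\to0$ as $j\to\infty$. Hence $s=g_0^{\,j}$ satisfies $m(sU)>1-\varepsilon$ for large $j$, and every element of $sFs^{-1}$ displaces $sU$.
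\end{proof}

This completes the proof of Theorem \ref{P}, and with it that of Corollary \ref{main}.

\section{On arbitrary C$^*$-simple groups}\label{all}

Nothing above depends on this section. Its purpose is to show that working with (MD) loses no generality.

\begin{theorem}\label{char}
A discrete group has property {\rm (MD)} if and only if it is C$^*$-simple. Consequently, Theorem \ref{P} and Corollary \ref{main} hold for all C$^*$-simple groups.
\end{theorem}

The proof is a condensed boundary argument. Step 1 is a version of \cite[Theorem III.2.3]{Gl}, and Step 2 follows \cite[Proposition 3.5]{BKKO}. We shorten the route by using a space whose points are themselves means on $G$. Stabilizers are then visibly amenable (compare \cite[Section 2]{BKKO}), and no universal boundary is needed. Besides the Krein--Milman theorem, we use two classical facts.
\begin{itemize}
\item[(a)] (Milman) In a locally convex space, if $\cco(Y)$ is compact, then its extreme points lie in $\overline Y$.
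\item[(b)] If $H$ is an amenable subgroup of $G$, the permutation representation of $G$ on $\ell^2(G/H)$ extends to $C_r^*(G)$ \cite[Theorems F.3.5 and G.3.2]{BHV}.
\end{itemize}

\begin{proof}
If $G$ has (MD), then Proposition \ref{key} and Theorem \ref{max}, with $A=\mathbb C$ and $\sigma=1$, show that $\{0\}$ is a maximal ideal of $C_r^*(G)$.

Conversely, assume that $G$ is C$^*$-simple. The means on $G$ form a compact convex set in the space of real set functions, with the topology of pointwise convergence, and $G$ acts on this space by translation. By Zorn's lemma there is a minimal nonempty closed convex invariant set $K$ of means. Let $X\neq\emptyset$ be its set of extreme points, with the relative topology.

\medskip\noindent
\emph{Step 1. If $\nu$ is a mean on $X$ and $V\subset X$ is open and nonempty, then $\sup_{s\in G}\nu(sV)=1$.}

We may assume $V\ne X$. By (a), no point of $V$ lies in $\cco(X\setminus V)$. Separating and normalizing, we find a continuous affine function $f$ on the ambient space with $\min_Kf=0$ and $f\ge1$ on $X\setminus V$. Define $b(D)=\int_Xx(D)\,d\nu(x)$ for $D\subset G$. A continuous linear functional $\ell$ is a finite combination of evaluations, so $\ell(b)=\int_X\ell\,d\nu$. It follows that $b\in K$, by separation, and that
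\[
\nu(X\setminus sV)\le\int_Xf(s^{-1}x)\,d\nu(x)=f(s^{-1}b).
\]
By minimality $\cco(Gb)=K$, so the right side has infimum $0$ over $s\in G$.

\medskip\noindent
\emph{Step 2. No $g\neq e$ fixes every point of a nonempty open set $V\subset X$.}

The stabilizer $H$ of a point $x\in X$ is amenable: if $R$ is a set of representatives for the cosets $Ht$, then $D\mapsto x(DR)$ is an invariant mean on $H$. By (b), the permutation representation $\rho$ on $\ell^2(X)$ extends to $C_r^*(G)$, and the extension is faithful by simplicity. The canonical trace therefore extends to a state $\psi$ on $\B(\ell^2(X))$ with $\psi(\rho(t))=0$ for all $t\ne e$. Let $p_Y$ be the projection onto $\ell^2(Y)$, and consider the mean $\nu(Y)=\psi(p_Y)$ on $X$.

Suppose that $g\ne e$ fixes $V$ pointwise. For $s\in G$, the unitary $u=\rho(sgs^{-1})$ satisfies $p_{sV}u=p_{sV}$, so
\[
4p_{sV}=(1+u)^*p_{sV}(1+u)\le2+u+u^* .
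\]
Applying $\psi$ gives $\nu(sV)\le1/2$ for all $s$, contrary to Step 1.

\medskip\noindent
\emph{Step 3. The group $G$ has property} (MD).

Let $m$, $F$, $\varepsilon$ be given. As $X$ is Hausdorff, Step 2 shows that every nonempty open set has a nonempty open subset displaced by a prescribed $g\neq e$. Treating the elements of $F$ in turn, we get a nonempty open $V\subset X$ displaced by all of them. Fix $x\in X$. Then every element of $F$ displaces $U=\{t\in G\mid tx\in V\}$. Step 1, applied to the image of $m$ under $t\mapsto tx$, gives $s\in G$ with $m(sU)>1-\varepsilon$. Every element of $sFs^{-1}$ displaces $sU$, as required.
\end{proof}

\end{document}
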